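\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}(2)}
\newcommand{\gloneone}{\mathfrak{gl}(1|1)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AKh}{\mathrm{AKh}_{odd}}
\newcommand{\CKh}{\mathrm{CKh}_{odd}}
\newcommand{\ACKh}{\mathrm{ACKh}_{odd}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{The natural operations on odd annular Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

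\begin{abstract}
We extend the $\gloneone$ action on odd annular Khovanov homology by an action of $SL(2)$ and two further odd operators, all defined over $\Z$. We then prove that, over every field, these account for all operations which commute with the chain maps built from annular cobordisms, and that they satisfy no further relations.
\end{abstract}

\maketitle

\section{Introduction}

For a link in a thickened annulus, Khovanov's construction \cite{K} can be refined by a third grading, $k$ \cite{APS,Roberts}. Grigsby-Licata-Wehrli \cite{GLW} identified $k$ with the weight grading of an $\sltwo$ action, and they enlarged $\sltwo$ to a current algebra using the parts of the Khovanov and Lee differentials that change $k$. In particular, the ranks of annular Khovanov homology are symmetric and unimodal in $k$.

The annular version, $\AKh$, of the odd Khovanov homology of Ozsv\'ath-Rasmussen-Szab\'o \cite{ORS} is due to Grigsby-Wehrli \cite{GW}. Their main theorem is that $\AKh$ is an invariant representation of the Lie superalgebra $\gloneone$. Necheles-Wehrli \cite{NW} later explained this action in terms of an odd dotted Temperley-Lieb category. It is a much weaker symmetry than the one in the even theory, since no element of the enveloping algebra of $\gloneone$ changes $k$ by more than two.

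The purpose of this paper is to find the rest of the symmetry. Let $m\in\{0,1\}$ be the parity of the winding number of the link, let $U$ be the standard representation of $\sltwo$, and consider the Lie superalgebras
\[
\g_0=\sltwo\ltimes(U\oplus U),\qquad \g_1=\mathfrak{sl}(1|1)\times(\sltwo\ltimes U),
\]
in which the copies of $U$ span an odd abelian ideal. We prove the following.
\begin{itemize}
\item The odd annular complex and the ordinary odd Khovanov complex are two specializations of one $SL(2)$--equivariant complex over $\Z[u,v]$, whose equivariant homotopy type is an annular link invariant (Theorem \ref{thm:complex}).
\item $\AKh$ is a representation of $\g_m$, over $\Z$ and with divided powers, and the $\gloneone$ action of \cite{GW} is part of this structure (Theorem \ref{thm:action}). Hence $\AKh$ is symmetric in $k$. Its ranks are unimodal in steps of four, and in steps of two if the winding number is odd (Corollary \ref{cor:unimodal}).
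\item This action cannot be enlarged. Call an operation on $\AKh$ \emph{natural} if it commutes with all chain maps whose entries are linear combinations of annular cobordisms. Over any field $\kk$, the natural operations, of all degrees, are exactly the sums $\sum_c c\,\theta_c$. Here $c$ runs over the sixteen monomials in the four odd generators of $\g_m$, and the coefficients $\theta_c\in\kk[SL(2)]^*$ are unique (Theorem \ref{thm:classification}).
\end{itemize}
In characteristic zero, the last statement says that the algebra of natural operations is a completion of the enveloping algebra of $\g_m$, with the center of $\mathfrak{sl}(1|1)$ acting by $1$ when $m=1$. The proof shows that every class in the homology of every annular link is a sum of images of classes coming from closures of the braids $\sigma_1\sigma_2^{-1}\in B_n$.

Several ingredients have appeared before. For an even number of essential circles and no trivial ones, our $\sltwo$ generators are the fermion bilinears with which Read-Saleur \cite{RS} described the commutant of the Temperley-Lieb algebra in the open $\gloneone$ spin chain; see also \cite{GRS}. To our knowledge they have not been applied to link homology. The two-variable complex is an odd counterpart of the annular Khovanov-Lee complex \cite{GLWLee}, although its construction uses no Lee deformation. The contraction operator in Lemma \ref{lem:cobordisms} is the odd form of Shumakovitch's operation \cite{Shu}. Related operators on non-annular odd Khovanov homology occur in the work of Ebert-Schelstraete \cite{ES} and Migdail-Wehrli \cite{MWmodule}. The dotted matchings in the proof of Lemma \ref{lem:full} are of the kind used in \cite{Russell,NW}.

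If one asks only for compatibility with oriented link cobordisms, there are additional operations for a trivial reason (Remark \ref{rem:scope}). We do not classify those, and we leave open:

\begin{question}
Suppose an operation on $\AKh$ commutes with the maps induced by all annular link cobordisms, orientable or not. Must it be natural in the sense above?
\end{question}

\section{Preliminaries on $SL(2)$ representations}\label{sec:prelim}

Throughout, $G$ is the group scheme $SL(2)$, and $G$--modules are rational. We write $E,F,H$ for the standard basis of $\sltwo$, $E^{(r)}$ and $F^{(r)}$ for the divided powers, and $N\subset G$ for the subgroup of elements $\exp(zF)$. Thus commuting with $N$ means commuting with every $F^{(r)}$. The standard module $U$ has a basis $p_-,p_+$ of weights $-1,1$, with $p_+=Ep_-$. A lattice in a finite-dimensional $\sltwo$--module over $\Q$ which is graded by weights and stable under the divided powers is a $G$--module over $\Z$, and hence gives one over every commutative ring.

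\subsection{Tilting modules}
Let $\kk$ be a field. A \emph{good filtration} of a $G$--module has factors of the form $\Sym^aU$. A finite-dimensional module is \emph{tilting} if it and its dual have good filtrations. We use the following facts \cite[II.4 and II.E]{Jantzen}. In characteristic zero they are immediate from complete reducibility.
\begin{enumerate}
\item[(T1)] Tensor products of modules with good filtrations have good filtrations, and $H^{>0}(G,M)=0$ if $M$ has a good filtration.
\item[(T2)] The tilting modules are the summands of finite direct sums of tensor powers of $U$.
\item[(T3)] If $M$ is tilting, then $\dim M^N$ is the number of factors in a good filtration. It is therefore the sum of the dimensions of the weight spaces of weights $0$ and $1$.
\end{enumerate}
The dual $\kk[G]^*$ of the coordinate ring is the algebra of endomorphisms of the forgetful functor on finite-dimensional $G$--modules. In characteristic zero it equals $\prod_{a\geq0}\End(\Sym^aU)$. The next lemma is well known.

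\begin{lemma}\label{lem:tilting}
Every finite-dimensional $G$--module is a quotient of a finite direct sum of tensor powers of $U$. Every family of endomorphisms of the modules $U^{\otimes\lambda}$, $\lambda\geq0$, which commutes with all $G$--maps between them is given by a unique element of $\kk[G]^*$.
\end{lemma}

\begin{proof}
The first claim is clear in characteristic zero. In characteristic $\ell>0$, choose $r$ so that $\ell^r-1$ exceeds all weights of the module $M$, and let $St=\Sym^{\ell^r-1}U$ be the Steinberg module, which is self-dual. By the tensor identity and Kempf's vanishing theorem, $M\otimes St$ and $M^*\otimes St$ have good filtrations. So $M\otimes St\otimes St^*$ is tilting, and it surjects onto $M$.

Extend the given family diagonally to direct sums $P$ of tensor powers. The kernel of a surjection $P\to M$ is the image of another such sum, so the endomorphism of $P$ descends to $M$. Given a $G$--map $M\to M'$ and surjections $P\to M$, $P'\to M'$, choose a third sum which surjects onto $P\times_{M'}P'$. It shows that the descended endomorphisms commute with $M\to M'$. Hence they are independent of choices and form an element of $\kk[G]^*$, which is clearly unique.
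\end{proof}

\subsection{The Lie superalgebras $\g_0$ and $\g_1$}\label{subs:algebras}
Fix $m\in\{0,1\}$. Let $Q$ be the algebra of rank four generated by $e$ and $f$, subject to
\[
e^2=f^2=0,\qquad ef+fe=m.
\]
We let $G$ act on $Q$ by automorphisms: trivially if $m=1$, and so that $(-f,e)$ transforms like $(p_-,p_+)$ if $m=0$. Infinitesimally,
\begin{equation}\label{eq:ef}
[E,e]=[F,f]=0,\qquad [E,f]=-(1-m)e,\qquad [F,e]=-(1-m)f.
\end{equation}
A \emph{$(G,Q)$--module} is a $G$--module with a $G$--equivariant action of $Q$. If $X$ is a $G$--module, then a $G$--map from $X$ to a $(G,Q)$--module extends uniquely to a map of $(G,Q)$--modules on $X\otimes Q$.

Now adjoin to $Q$ two elements $d_-,d_+$ which square to zero, anticommute with each other and with $e$ and $f$, and transform like $(p_-,p_+)$. The resulting algebra $Q^\sharp$ has a basis of sixteen \emph{monomials}
\[
d_+^{a_1}d_-^{a_2}e^{a_3}f^{a_4},\qquad a_1,\dots,a_4\in\{0,1\}.
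\]
By a \emph{$\g_m$--module} over a commutative ring we mean a $G$--module with a $G$--equivariant action of $Q^\sharp$. The elements $E,F,H,e,f,d_+,d_-$, together with $[e,f]_s=1$ when $m=1$, satisfy the relations of the Lie superalgebra $\g_m$ from the introduction.

\subsection{Equivariant modules over a polynomial ring}
Let $\kk$ be a field, and let $R=\kk[u,v]$ be the ring of functions on $U$, where $(u,v)$ is the point $up_-+vp_+$. The homogeneous pieces of $R$ are the modules $\Sym^aU$. The orbit of $(1,0)$ is $U\setminus\{0\}=G/N$, and regular functions extend over the origin. So for each finite-dimensional $G$--module $M$, evaluation at $(1,0)$ is an isomorphism
\begin{equation}\label{eq:evaluation}
(M\otimes R)^G\longrightarrow M^N.
\end{equation}
If $w=\sum_{a\geq0}w_a\in M^N$, with $w_a$ of weight $-a$, then its preimage is
\begin{equation}\label{eq:lift}
\wt w=\exp\bigl(\tfrac vuE\bigr)u^{-H}w=\sum_{a\geq0}\sum_{r=0}^a u^{a-r}v^rE^{(r)}w_a.
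\end{equation}

An \emph{enhanced module} is a finite-dimensional $(G,Q)$--module $M$ together with a $G$--invariant endomorphism $\nu$ which squares to zero and anticommutes with $e$ and $f$. The operators
\[
\wt e=e+(1-m)u\nu,\qquad \wt f=f+(1-m)v\nu
\]
then make $\wt M:=M\otimes R$ a $(G,Q)$--module, because $(-v,u)$ transforms like $(p_-,p_+)$. Note that $\wt M/(u,v)=M$. A \emph{morphism} $\wt M\to\wt M'$ is an $R$--linear map of $(G,Q)$--modules. The \emph{fiber} of $\wt M$ is the space $M$ equipped with the action of $N$ and the two operators $f$ and $e+(1-m)\nu$. A \emph{map of fibers} is a linear map commuting with these.

\begin{lemma}\label{lem:lift}
Evaluation at $(1,0)$ is a bijection from morphisms $\wt M\to\wt M'$ to maps of fibers. Its inverse is given by \eqref{eq:lift}.
\end{lemma}

\begin{proof}
Apply \eqref{eq:evaluation} to $\Hom(M,M')$. This identifies $R$--linear $G$--maps $\Phi\colon\wt M\to\wt M'$ with $N$--maps $M\to M'$. For such a $\Phi$, the commutators with $\wt e$ and $\wt f$ define a $G$--map from the span of $e$ and $f$ to $\Hom(M,M')\otimes R$. By \eqref{eq:evaluation} again, this map vanishes if and only if its value at $(1,0)$ does.
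\end{proof}

\section{Odd annular Khovanov homology as a $\g_m$ module}

\subsection{Odd annular Khovanov homology}\label{subs:AKh}
A \emph{state} is a closed $1$--manifold $\Gamma$ in the interior of the annulus $A$. Its essential circles will be denoted $x_1,\dots,x_n$, in order from the inner boundary to the outer one, and $m$ will denote the parity of $n$. We write $\Gamma_n$ for the state with $n$ essential circles and no trivial ones. Let $V(\Gamma)$ be the free abelian group on the circles of $\Gamma$, and let $\Lambda(\Gamma)$ be its exterior algebra. The \emph{augmentation} $V(\Gamma)\to\Z$ sends each circle to $1$. A monomial containing $l$ essential circles has annular degree $k=n-2l$.

Following \cite{ORS}, elementary cobordisms in $A\times I$ induce the following \emph{elementary maps}, up to sign.
\begin{itemize}
\item A merge induces the algebra map $\mu$ which identifies the two merging circles.
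\item A split into circles $c_1,c_2$ induces the map $\mu(\eta)\mapsto(c_1-c_2)\wedge\eta$, where $\mu$ is the reverse merge.
\item A birth induces the inclusion, and a death induces left contraction with the dual of the dying circle. In both cases the circle bounds an empty disk.
\item An isotopy relabels the circles.
\end{itemize}
Let $\cC(\Gamma,\Gamma')$ be the span, over the coefficient ring in use, of all compositions of elementary maps leading from $\Gamma$ to $\Gamma'$. An elementary map decomposes as $\varphi=\varphi^0+\varphi^-$, with terms of $k$--degree $0$ and $-2$ \cite[Sec.~3.1]{GW}. So no $\varphi\in\cC$ increases $k$, and taking the part $\varphi^0$ of $k$--degree $0$ respects composition.

Let $D$ be an oriented annular link diagram, with arrows at its crossings and an edge assignment. We fix one of the two types of edge assignment throughout. The odd Khovanov complex $\CKh(D)$ is the sum of the groups $\Lambda(\Gamma)$ over the resolutions $\Gamma$ of $D$, and its differential $\partial=\partial^0+\partial^-$ is a signed sum of merges and splits. It has a homological grading $i$ and a quantum grading $j$, and each wedge factor lowers $j$ by $2$. The annular complex $\ACKh(D)$ is the same group with differential $\partial^0$, and its homology is $\AKh(D)$. All resolutions of $D$ have the same $m$, namely the parity of the winding number.

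We say that a map $\CKh(D)\to\CKh(D')$ is \emph{of cobordism type} if its matrix entries lie in $\cC$. Chain maps satisfy $\varphi\partial=\partial\varphi$ and are allowed to have any homological degree. A chain map $\varphi$ of cobordism type induces, through $\varphi^0$, a map $\varphi_*$ on $\AKh$.

The homotopy equivalences that Putyra \cite{Putyra} assigns to Reidemeister moves, and the accompanying homotopies, are made of cobordisms supported over the disk of the move. For annular moves they are therefore of cobordism type; this is the input to \cite[Thm.~2]{GW}. A change of arrows or of edge assignment induces an isomorphism which is a sign at each vertex \cite{ORS}, so it is of cobordism type too. So are the maps assigned to movies of annular diagrams \cite{Putyra,MWfunctor} and the maps in the skein exact sequence.

\subsection{An $SL(2)$ action on the exterior algebra of a state}
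Put $s_i=(-1)^{i-1}$ and $y_i=s_ix_i$. Let $\psi_i$ be right multiplication by $y_i$ on $\Lambda(\Gamma)$. Let $\iota_i$ be right contraction with the dual of $x_i$, so that $\iota_i(\omega\wedge x_i)=\omega$ if $\omega$ does not involve $x_i$. Let $\nu$ be the sum of the right contractions with the duals of the trivial circles. All of these operators square to zero and anticommute, except that $\iota_i\psi_i+\psi_i\iota_i=s_i$. Define
\[
e=\sum_i\iota_i,\qquad f=\sum_i\psi_i,\qquad E=\sum_{i<j}\iota_i\iota_j,\qquad F=\sum_{i<j}\psi_i\psi_j.
\]
The operators $e$ and $f$ are those of \cite[Sec.~3.2]{GW}, where the remaining generators of $\gloneone$ act by $h_+=m$ and $h_-=k$. The operators $f$ and $F$ are right multiplication by
\[
b=\sum_iy_i\qquad\text{and}\qquad\Omega=\sum_{i<j}y_j\wedge y_i.
\]

\begin{lemma}\label{lem:vertex}
These operators make $\Lambda(\Gamma)$ an enhanced module defined over $\Z$, with
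\begin{equation}\label{eq:H}
H=[E,F]=\frac{k-m}{2}+mfe.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_is_i=m$, the operators $e,f$ satisfy the relations of $Q$. Put $S_{ij}=s_i\sgn(j-i)$. The anticommutation relations give
\[
[\iota_i,F]=\sum_jS_{ij}\psi_j,\qquad [E,\psi_i]=-\sum_jS_{ij}\iota_j.
\]
We have $\sum_iS_{ij}=2\sum_{i<j}s_i+s_j-m=1-m$, which proves \eqref{eq:ef}. Next,
\[
(S^2)_{ij}=s_i\sum_ls_l\sgn(l-i)\sgn(j-l)=\delta_{ij}-ms_i.
\]
Indeed, for $i=j$ the sum over $l$ is $s_i-m$. For $i\neq j$ it is $s_i+s_j+2\sum's_l-m=-m$, where $\sum'$ runs over the indices strictly between $i$ and $j$. Consequently
\[
[[E,F],\psi_i]=[[E,\psi_i],F]=-\sum_j(S^2)_{ij}\psi_j=-\psi_i+ms_if.
\]
The right side of \eqref{eq:H} has the same commutator with $\psi_i$. On a product of trivial circles, both sides act by $-\sum_{i<j}s_is_j=(n-m)/2$. Such products generate $\Lambda(\Gamma)$ under the $\psi_i$, so \eqref{eq:H} holds.

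The operators $E$ and $F$ have $k$--degrees $4$ and $-4$, and they commute with $fe$ when $m=1$. So $[H,E]=2E$ and $[H,F]=-2F$. The lattice $\Lambda(\Gamma)$ is graded by weights, because $mfe$ is an idempotent commuting with $k$. Each of $E$ and $F$ is a sum of commuting integral operators of square zero, so its divided powers are integral. Finally, $\nu$ anticommutes with all $\iota_i$ and $\psi_i$, so it commutes with $G$ and anticommutes with $e$ and $f$.
\end{proof}

\begin{lemma}\label{lem:cobordisms}
Every $\varphi\in\cC(\Gamma,\Gamma')$ commutes with $N$, $f$, and $e+\nu$.
\end{lemma}

\begin{proof}
It suffices to treat elementary maps over $\Z$. There, commuting with $F$ implies commuting with $N$. Note that $e+\nu$ is right contraction with the augmentation.

A merge $\mu$ is an algebra map which preserves the augmentation. We claim that it carries $b$ and $\Omega$ to the corresponding elements for $\Gamma'$. This is clear unless both merging circles are essential. In that case they are adjacent, say $x_i$ and $x_{i+1}$, and they merge to a trivial circle. Then $\mu$ kills $y_i+y_{i+1}$ and $y_i\wedge y_{i+1}$, which removes from $b$ and $\Omega$ exactly the terms involving these two circles. The other circles keep their signs. So the lemma holds for merges.

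It follows for splits, since left multiplication by $c_1-c_2$ commutes with right multiplications and with right contraction by the augmentation. Births and isotopies are clear. For deaths, left contraction with a trivial circle commutes with all right contractions and with right multiplication by essential circles.
\end{proof}

To put this in the form required by Lemma \ref{lem:lift}, let $T=1+mf\nu$. It has inverse $1-mf\nu$, it commutes with $G$ and $f$, and
\[
T(e+\nu)T^{-1}=e+(1-m)\nu.
\]
Thus $T$ identifies $(\Lambda(\Gamma);N,f,e+\nu)$ with the fiber of $\wt\Lambda(\Gamma)$. For $\varphi\in\cC$, let $\wt\varphi$ be the morphism whose value at $(1,0)$ is $T\varphi T^{-1}$. Taking $\kk=\Q$ and using \eqref{eq:lift}, we see that $\wt\varphi$ is defined over $\Z[u,v]$ if $\varphi$ is integral, compatibly with reduction modulo primes.

\begin{lemma}\label{lem:functor}
The assignment $\varphi\mapsto\wt\varphi$ is linear and respects composition, and $\wt\varphi\equiv\varphi^0$ modulo $(u,v)$. If $\varphi$ is elementary, then
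\[
\wt\varphi=\varphi^0+u\varphi_-+v[E,\varphi_-],\qquad\text{where }\varphi_-=\varphi^-+m[f\nu,\varphi^0].
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:lift}. The component of $T\varphi T^{-1}$ of $k$--degree $-2a$ has weight $-a$. This is immediate from \eqref{eq:H} if $m=0$. If $m=1$, it holds because $T\varphi T^{-1}$, and hence each of its components, commutes with $e$ and $f$. Since $f\nu$ lowers $k$, the component of degree $0$ is $\varphi^0$, and \eqref{eq:lift} gives $\wt\varphi\equiv\varphi^0$.

As $\varphi$ commutes with $f$ and $f\nu f=0$, we have $T\varphi T^{-1}=\varphi+mf[\nu,\varphi]$. If $\varphi$ is elementary, the part of $[e+\nu,\varphi]=0$ of $k$--degree $-2$ reads $[\nu,\varphi^-]=0$. So $T\varphi T^{-1}=\varphi^0+\varphi_-$, and the formula follows from \eqref{eq:lift}.
\end{proof}

\subsection{Definition and invariance of the $\g_m$ action}
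For an annular diagram $D$, set
\[
\delta_-=\partial^-+m[f\nu,\partial^0],\qquad\delta_+=[E,\delta_-],\qquad \wt C(D)=\CKh(D)\otimes\Z[u,v].
\]
Give $u$ and $v$ the $(i,j,k)$--degrees $(0,0,2)$ and $(0,-4,-2)$.

\begin{theorem}\label{thm:complex}
The map $\wt\partial=\partial^0+u\delta_-+v\delta_+$ is a differential of degree $(1,0,0)$ on $\wt C(D)$ which commutes with $G$, $\wt e$, and $\wt f$. Setting $(u,v)=(0,0)$ gives $\ACKh(D)$, and setting $(u,v)=(1,0)$ gives a complex isomorphic to $\CKh(D)$. Diagrams of isotopic annular links give complexes which are homotopy equivalent as triply graded complexes of $(G,Q)$--modules over $\Z[u,v]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:functor}, $\wt\partial$ is obtained by applying $\varphi\mapsto\wt\varphi$ to the entries of $\partial$. So it is a morphism, it squares to zero, and it specializes to $\partial^0$ and $T\partial T^{-1}$. In the same way, the homotopy equivalences and homotopies of cobordism type from Subsection \ref{subs:AKh} lift to morphisms satisfying the same identities. As $T$ preserves $i$ and $j$, and $E$ has degree $(0,4,4)$, formula \eqref{eq:lift} shows that each lift has $k$--degree $0$ and the same $(i,j)$--degree as the original map.
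\end{proof}

Let $\varpi=(-1)^{(k-m)/2}$, and put $d_\pm=\varpi\delta_\pm$.

\begin{theorem}\label{thm:action}
Over every commutative ring, the action of $G$ and the operators $e,f,d_+,d_-$ make $\AKh(D)$ a $\g_m$--module. The generators have the following $(i,j,k)$--degrees:
\[
\begin{array}{lll}
e\colon(0,2,2),& E\colon(0,4,4),& d_+\colon(1,4,2),\\
f\colon(0,-2,-2),\quad& F\colon(0,-4,-4),\quad& d_-\colon(1,0,-2).
\end{array}
\]
Every chain map of cobordism type induces a map of $\g_m$--modules. In particular, the module is an annular link invariant, and movies of annular link cobordisms induce module maps. The $\gloneone$ action of \cite{GW} is given by $e$, $f$, $h_+=m$, and $h_-=2H+m(1-2fe)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:complex}, $\partial^0$ commutes with $G$, $e$, and $f$, and $(\delta_-,\delta_+)$ transforms like $(p_-,p_+)$. Expanding $\wt\partial^2=0$ shows that $\delta_+$ and $\delta_-$ square to zero and anticommute with each other and with $\partial^0$. The terms of $[\wt\partial,\wt e\,]=[\wt\partial,\wt f\,]=0$ which are linear in $u,v$ show that each of $[\delta_\pm,e]$ and $[\delta_\pm,f]$ is a multiple of $[\partial^0,\nu]$. So $\delta_\pm$ commute with $e$ and $f$ on homology. The sign $\varpi$ commutes with $G$ and $\partial^0$ and anticommutes with $e,f,\delta_\pm$. This gives the relations of $Q^\sharp$.

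If $\varphi$ is a chain map of cobordism type, then $\varphi^0$ commutes with $G$, $e$, $f$, and $\varpi$. The linear terms of $\wt\varphi\,\wt\partial=\wt\partial\,\wt\varphi$ show that it commutes with $\delta_\pm$ up to homotopy. The degrees are read off from the definitions, and the last assertion is \eqref{eq:H}.
\end{proof}

\begin{corollary}\label{cor:unimodal}
For every annular link $L$, we have $\AKh^i(L;j,k)\cong\AKh^i(L;j-2k,-k)$ over $\Z$. For fixed $i$ and $q$, the ranks $r_k$ of the groups $\AKh^i(L;q+k,k)$ satisfy $r_k\geq r_{k+4}$ for $k\geq-2$. If the winding number of $L$ is odd, then $r_k\geq r_{k+2}$ for $k\geq-1$.
\end{corollary}

\begin{proof}
The actions of $G$ and $Q$ preserve $i$ and $j-k$, so we may fix these degrees. If $m=0$, then $k=2H$. The Weyl element of $G(\Z)$ gives the isomorphism, and the inequality is the unimodality of $\sltwo$--characters.

If $m=1$, the homology is the direct sum of the $G$--modules $\ker e$ and $\ker f$, which are exchanged by the $G$--invariant involution $e+f$. We have $k=2H+1$ on the first and $k=2H-1$ on the second. So the Weyl element composed with $e+f$ reverses $k$. If $a_h$ is the rank of the weight $h$ part of $\ker e$, then $r_k=a_{(k-1)/2}+a_{(k+1)/2}$. Hence $r_k-r_{k+2}=a_{(k-1)/2}-a_{(k+3)/2}\geq0$ for $k\geq-1$.
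\end{proof}

\section{Natural operations on odd annular Khovanov homology}

From now on, coefficients lie in an arbitrary field $\kk$. A \emph{natural operation} of parity $m$ is a family of linear endomorphisms $\theta_D$ of $\AKh(D)$, one for each diagram $D$ of parity $m$, such that $\theta_{D'}\varphi_*=\varphi_*\theta_D$ for every chain map $\varphi\colon\CKh(D)\to\CKh(D')$ of cobordism type. We do not assume that $\theta$ is homogeneous in any grading, or that it comes from a map on chains. For $n\geq3$, let $D_n$ be the annular closure of $\sigma_1\sigma_2^{-1}\in B_n$.

\begin{theorem}\label{thm:classification}
The natural operations of parity $m$ are exactly the sums
\[
\sum_cc\,\theta_c,\qquad\theta_c\in\kk[G]^*,
\]
where $c$ runs over the sixteen monomials in $d_+,d_-,e,f$. The coefficients $\theta_c$ are uniquely determined by the operation, and already by its action on the diagrams $D_n$ with $n\equiv m\pmod2$.
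\end{theorem}

The proof is given in Subsection \ref{subs:proof}. We first show that Lemma \ref{lem:cobordisms} has a converse, and then that the diagrams $D_n$ carry universal homology classes.

\subsection{A tensor decomposition}
Let $\Gamma$ be a state with an odd number of essential circles. Let $\overline\Lambda(\Gamma)=\ker(e+\nu)$, which is the exterior algebra on the kernel of the augmentation. By \eqref{eq:ef} it is stable under $N$. For $n\geq1$, let $\Gamma\cup\Gamma_{n-1}$ be obtained by adding $n-1$ essential circles outside of $\Gamma$.

\begin{lemma}\label{lem:tensor}
There is an isomorphism
\[
\overline\Lambda(\Gamma)\otimes\Lambda(\Gamma_n)\longrightarrow\Lambda(\Gamma\cup\Gamma_{n-1})
\]
which takes the diagonal action of $N$ to the action of $N$, takes $1\otimes f$ to $f$, and takes $1\otimes e$ to $e+\nu$. Under it, a merge or split $\varphi$ of circles of $\Gamma$ corresponds to $\varphi\otimes1$.
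\end{lemma}

\begin{proof}
Write $b_\Gamma,\Omega_\Gamma$ for the elements $b,\Omega$ of $\Gamma$. Let $\sigma\colon\Lambda(\Gamma_n)\to\Lambda(\Gamma\cup\Gamma_{n-1})$ be the algebra map which sends $x_1$ to $b_\Gamma$ and $x_2,\dots,x_n$ to the added circles, in order. Since $b_\Gamma$ has augmentation $1$, the map $\eta\otimes\omega\mapsto\eta\wedge\sigma(\omega)$ is an isomorphism and takes $1\otimes e$ to $e+\nu$. Since $\Gamma$ has an odd number of essential circles, $\sigma$ respects the signs $s_i$. So the elements $b$ and $\Omega$ of the union are $\sigma(b_{\Gamma_n})$ and $\Omega_\Gamma+\sigma(\Omega_{\Gamma_n})$. This proves the claims about $f$ and $N$, first over $\Z$ and then over $\kk$. The last claim holds because $\varphi$ commutes with right multiplication by $b_\Gamma$ and by the added circles.
\end{proof}

For $\Gamma=\Gamma_3$, put $\alpha=x_1-x_2$ and $\beta=x_2-x_3$. Then $\overline\Lambda(\Gamma_3)$ has basis $1,\alpha,\beta,\alpha\wedge\beta$, and $\Omega=\alpha\wedge\beta$. As an $N$--module it is therefore $J:=U\oplus\kk^2$, with $p_+=1$ and $p_-=\alpha\wedge\beta$. By Lemma \ref{lem:lift}, the isomorphism of Lemma \ref{lem:tensor} lifts to an isomorphism over $R$. Reducing it modulo $(u,v)$ gives an isomorphism of $(G,Q)$--modules
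\begin{equation}\label{eq:stabilize}
\Lambda(\Gamma_{n+2})\cong J\otimes\Lambda(\Gamma_n),\qquad n\geq1.
\end{equation}
The group $G$ acts trivially on $\Lambda(\Gamma_1)$, and for $m=1$ we have $Q\cong\Lambda(\Gamma_1)^{\oplus2}$. For $m=0$, the element $x_1\in\Lambda(\Gamma_2)$ is $G$--invariant, and $x_1$, $ex_1=1$, $fx_1=-x_1\wedge x_2$, $fex_1=x_1-x_2$ form a basis. So $\Lambda(\Gamma_2)\cong Q$, which is $U\oplus\kk^2$ as a $G$--module. We draw two conclusions:
\begin{enumerate}
\item[(A)] Every $\Lambda(\Gamma)$ is a tilting module.
\item[(B)] The $(G,Q)$--module $U^{\otimes\lambda}\otimes Q$ is a summand of $\Lambda(\Gamma_{2\lambda+2+m})$.
\end{enumerate}

\subsection{An algebraic description of the cobordism maps}
Let $\Gamma$ and $\Gamma'$ be states of the same parity. Call a linear map $\Lambda(\Gamma)\to\Lambda(\Gamma')$ \emph{admissible} if it commutes with $N$, $f$, and $e+\nu$.

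\begin{lemma}\label{lem:full}
If $\Gamma$ has an essential circle, then every admissible map $\Lambda(\Gamma)\to\Lambda(\Gamma')$ lies in $\cC(\Gamma,\Gamma')$.
\end{lemma}

\begin{proof}
\emph{Removing trivial circles.} If two circles $c,c'$ of a state bound a common region, then merging them and splitting them again gives left multiplication by $\pm(c-c')$. By adding such maps, we see that left multiplication by the difference of any two circles lies in $\cC$.

Suppose a state has an essential circle $x$ and some trivial circles. Choose a trivial circle $t$ which bounds an empty disk. Let $\kappa_+$ and $\kappa_-$ be its birth and death, and let $\xi$ be left multiplication by $t-x$. Since $\kappa_+\kappa_-$ is left contraction with the dual of $t$,
\[
1=(\xi\kappa_+)\kappa_-+\kappa_+(\kappa_-\xi).
\]
So the identity is a sum of maps which factor in $\cC$ through the state with $t$ removed. As maps in $\cC$ are admissible, we may assume that $\Gamma=\Gamma_n$ with $n\geq1$. We may also remove the trivial circles of $\Gamma'$ whenever it has an essential circle.

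\emph{Reduction to $n=1$.} Given $\varphi$, add an outermost essential circle $x$ to its source and target, and define $\varphi\cup x$ by $\omega\wedge x^a\mapsto\varphi(\omega)\wedge x^a$ for $a=0,1$. This operation preserves membership in $\cC$. It also preserves admissibility. Indeed, adding $x$ replaces $b$ by $b+sx$ and $\exp(z\Omega)$ by $\exp(z\Omega)\wedge(1+zs\,x\wedge b)$, where $s=(-1)^m$ is the same for source and target, and it adds to $e+\nu$ the right contraction with the dual of $x$.

Let $\varphi\colon\Lambda(\Gamma_n)\to\Lambda(\Gamma')$ be admissible, with $n\geq2$. Its even and odd parts with respect to the exterior degree are admissible, so we may assume that it has a parity $|\varphi|$. A birth followed by a split gives the map $\Lambda(\Gamma_{n-1})\to\Lambda(\Gamma_{n+1})$, $\omega\mapsto(x_n-x_{n+1})\wedge\omega$. Composing it with $\varphi\cup x$ gives an admissible map
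\[
\varphi^\flat\colon\Lambda(\Gamma_{n-1})\to\Lambda(\Gamma'\cup x),\qquad
\varphi^\flat(\omega)=(-1)^{|\omega|}\bigl(\varphi(\omega\wedge x_n)-\varphi(\omega)\wedge x\bigr).
\]
By induction on $n$, it lies in $\cC$. Add one more outer circle $x'$, and let $\chi\in\cC(\Gamma'\cup x\cup x',\Gamma')$ be the merge of $x$ and $x'$ followed by a death. For $\eta\in\Lambda(\Gamma')$, the map $\chi$ kills $\eta$ and $\eta\wedge x\wedge x'$, and it sends both $\eta\wedge x$ and $\eta\wedge x'$ to $(-1)^{|\eta|}\eta$. Evaluating on $\omega$ and on $\omega\wedge x_n$, we find
\[
\chi\circ(\varphi^\flat\cup x')=-(-1)^{|\varphi|}\varphi.
\]
Hence $\varphi\in\cC$.

\emph{The case $n=1$.} Now $\Gamma'$ has odd parity, so we may take $\Gamma'=\Gamma_{2g+1}$. Since $x_1=f(1)$ in $\Lambda(\Gamma_1)$, an admissible map is determined by $\varphi(1)$, and this element is $N$--invariant and killed by $e$. By \eqref{eq:stabilize}, the kernel of $e$ in $\Lambda(\Gamma_{2g+1})$ is $J^{\otimes g}$. So by (T3) the space of admissible maps has dimension at most
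\[
\binom{2g}{g}+\binom{2g}{g-1}=\binom{2g+1}{g}.
\]
It remains to find this many independent elements $\varphi(1)$ with $\varphi\in\cC$.

Given $X\subset\{2,\dots,2g+1\}$, read the numbers $2g+2,2g+1,\dots,2$ in this order. Take a step up at $2g+2$ and at each element of $X$, and a step down at each other number. Exactly $\binom{2g+1}{g}$ sets $X$ give a walk which starts at $0$ and never becomes negative. Fix one. Its walk has odd length, so it stays nonnegative when we append a step down at $1$. Match each step down with the most recent unmatched step up, and match the remaining steps up in consecutive pairs. This is a crossingless matching of $\{1,\dots,2g+2\}$ in which the larger end of every arc lies in $X\cup\{2g+2\}$.

Regard the partner of $2g+2$ as the circle of $\Gamma_1$, and create the other circles in pairs by births and splits. The resulting map sends $1$ to $\pm\bigwedge(x_j-x_i)$, the product being over the arcs $i<j\leq2g+1$. Now multiply by $x_l-x_1$ for each $l\in X$ which is not the larger end of an arc. We obtain an element $\varphi(1)$, with $\varphi\in\cC$, equal to $\pm\bigwedge_{l\in X}x_l$ plus monomials with a smaller sum of indices. These elements are linearly independent.
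\end{proof}

\subsection{Universal links}
Let $K=\Lambda^*U\otimes R$ be the Koszul complex, whose differential is multiplication by the invariant element $up_-+vp_+$. For $\lambda\geq0$, set
\[
Z_\lambda=K\otimes U^{\otimes\lambda}\otimes Q.
\]
Its terms have the form $\wt M$, where $Q$ acts on the last factor and $\nu=0$, and its differential is a morphism. In what follows we keep track only of the homological grading, up to an overall shift. A \emph{chain morphism} is a chain map, of any degree, whose components are morphisms.

\begin{lemma}\label{lem:summand}
For $n=2\lambda+4+m$, there are chain morphisms $\mathsf i_\lambda\colon Z_\lambda\to\wt C(D_n)$ and $\mathsf r_\lambda\colon\wt C(D_n)\to Z_\lambda$ with $\mathsf r_\lambda\mathsf i_\lambda=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift}, it is enough to construct these maps on fibers. The diagram $D_n$ is $D_3$ with $n-3$ circles added. So by Lemma \ref{lem:tensor}, the fiber of $\wt C(D_n)$ is isomorphic to $\overline C\otimes\Lambda(\Gamma_{n-2})$, where $\overline C$ is the subcomplex of $\CKh(D_3)$ formed by the spaces $\overline\Lambda(\Gamma)$. In view of (B), it suffices to show that the value of $K$ at $(1,0)$ is a summand of $\overline C$ as a complex of $N$--modules.

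The $00$--resolution of $D_3$ has an essential circle $x$ and a trivial circle $t$. Splitting $t$ into $x_2,x_3$ gives the $01$--resolution $\Gamma_3$, and merging $t$ with $x$ gives the $10$--resolution $\Gamma_1$. The $11$--resolution has an essential circle $x'$ and a trivial circle $t'$, and it is obtained from $\Gamma_3$ by merging $x_1,x_2$ into $t'$. Up to signs, the differential of $\overline C$ is given by
\[
(t-x)\mapsto\alpha\wedge\beta,\qquad\alpha\wedge\beta\mapsto0,\qquad1_{01}\mapsto1_{11},
\]
and
\[
1_{00}\mapsto\beta\pm1_{10},\qquad\alpha\mapsto0,\qquad\beta\mapsto t'-x',\qquad1_{10}\mapsto t'-x'.
\]
The group $N$ fixes all nine basis vectors except $1_{01}$, and $F(1_{01})=\alpha\wedge\beta$. So the two lines describe complementary subcomplexes of $N$--modules. The first is $\kk\to U\to\kk$, with maps $1\mapsto\pm p_-$ and $p_-\mapsto0$, $p_+\mapsto\pm1$. This is isomorphic to the value of $K$ at $(1,0)$.
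\end{proof}

The complex
\[
Y_\lambda:=Z_\lambda/(u,v)=\Lambda^*U\otimes U^{\otimes\lambda}\otimes Q
\]
has zero differential. A chain morphism $\Phi\colon Z_\lambda\to\wt C(D)$ therefore induces a map $\Phi_*\colon Y_\lambda\to\AKh(D)$. We identify $U^{\otimes\lambda}$ with the $G$--submodule $1\otimes U^{\otimes\lambda}\otimes1$ of $Y_\lambda$.

\begin{lemma}\label{lem:universal}
For every diagram $D$ of parity $m$, the space $\AKh(D)$ is spanned by the subspaces $\Phi_*(U^{\otimes\lambda})$, where $\lambda\geq0$ and $\Phi\colon Z_\lambda\to\wt C(D)$ is a chain morphism.
\end{lemma}

\begin{proof}
Let $P=U^{\otimes\lambda}$. Evaluating at $1\in K$ and reducing modulo $(u,v)$ defines a $G$--equivariant chain map
\[
\rho\colon\Hom_R(K,\wt C(D))\longrightarrow\ACKh(D).
\]
For each chain group $M$ of $\ACKh(D)$, the Koszul sequence
\[
0\to\Hom_R(K^2,\wt M)\to\Hom_R(K^1,\wt M)\to\Hom_R(K^0,\wt M)\to M\to0
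\]
is exact. By (A) and (T1), each term has no higher $G$--cohomology after tensoring with $P^*$. So the sequence stays exact when we apply $\Hom_G(P,-)$. Since there are finitely many chain groups, $\Hom_G(P,\rho)$ is a surjective quasi-isomorphism, and hence it is surjective on cycles.

Thus every $G$--map $\gamma$ from $P$ to the cycles of $\ACKh(D)$ in a given homological degree lifts to an $R$--linear $G$--map $K\otimes P\to\wt C(D)$ which is a cycle in the $\Hom$ complex. After changing the signs of its components on $K^1$ and $K^2$ as needed, it commutes with the differentials. Extending it $Q$--linearly gives a chain morphism $\Phi\colon Z_\lambda\to\wt C(D)$ such that $\Phi_*(w)=[\gamma(w)]$ for $w\in P$. By Lemma \ref{lem:tilting}, the images of the maps $\gamma$ span the cycles.
\end{proof}

\subsection{Classification of the natural operations}\label{subs:proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
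Each sum $\sum_cc\,\theta_c$ is natural by Theorem \ref{thm:action}.

For the converse, we first describe $Y_\lambda$ as a $\g_m$--module. Let $\delta_\pm$ act on it by the linear terms of the Koszul differential, that is, by multiplication by $p_\pm$ on $\Lambda^*U$. By \eqref{eq:H}, we have $\varpi=(-1)^H(1-2mfe)$, and this formula defines $\varpi$, and hence $d_\pm$, on $Y_\lambda$. As in the proof of Theorem \ref{thm:action}, all chain morphisms induce maps of $\g_m$--modules. The involution $\varpi$ preserves $\omega\otimes U^{\otimes\lambda}\otimes Q$ for each of the four basis monomials $\omega\in\Lambda^*U$. It follows that each monomial $c$ is injective on $U^{\otimes\lambda}$, and that
\begin{equation}\label{eq:free}
Y_\lambda=\bigoplus_cc\cdot U^{\otimes\lambda}.
\end{equation}

Let $\theta$ be a natural operation. With $n=2\lambda+4+m$, define
\[
\theta_\lambda=(\mathsf r_\lambda)_*\,\theta_{D_n}\,(\mathsf i_\lambda)_*\in\End(Y_\lambda).
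\]
Let $\Phi\colon Z_\lambda\to\wt C(D)$ be any chain morphism. Every resolution of $D_n$ has an essential circle. So Lemmas \ref{lem:lift} and \ref{lem:full} show that $\Phi\,\mathsf r_\lambda=\wt\varphi$ for a chain map $\varphi$ of cobordism type. Naturality gives
\begin{equation}\label{eq:natural}
\theta_D\Phi_*=\theta_D\varphi_*(\mathsf i_\lambda)_*=\varphi_*\theta_{D_n}(\mathsf i_\lambda)_*=\Phi_*\theta_\lambda.
\end{equation}
By \eqref{eq:free}, there are unique endomorphisms $\theta_{c,\lambda}$ of $U^{\otimes\lambda}$ such that
\[
\theta_\lambda(w)=\sum_cc\cdot\theta_{c,\lambda}(w)\qquad\text{for }w\in U^{\otimes\lambda}.
\]
Let $\gamma\colon U^{\otimes\lambda}\to U^{\otimes\lambda'}$ be a $G$--map. Apply \eqref{eq:natural} to $\Phi=\mathsf i_{\lambda'}\circ(1\otimes\gamma\otimes1)$ and compose with $(\mathsf r_{\lambda'})_*$. This shows that $1\otimes\gamma\otimes1$ intertwines $\theta_\lambda$ and $\theta_{\lambda'}$. It also commutes with the monomials $c$, so $\theta_{c,\lambda'}\gamma=\gamma\theta_{c,\lambda}$ by \eqref{eq:free}. By Lemma \ref{lem:tilting}, for each $c$ the family $(\theta_{c,\lambda})_\lambda$ is given by an element $\theta_c\in\kk[G]^*$.

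For $w\in U^{\otimes\lambda}$ and any $\Phi$ as above, \eqref{eq:natural} now yields
\[
\theta_D\Phi_*(w)=\Phi_*\Bigl(\sum_cc\,\theta_cw\Bigr)=\sum_cc\,\theta_c\,\Phi_*(w).
\]
By Lemma \ref{lem:universal}, $\theta_D=\sum_cc\,\theta_c$ on all of $\AKh(D)$.

Finally, suppose that $\sum_cc\,\theta_c$ vanishes on $\AKh(D_n)$ for all $n\equiv m\pmod2$. Then it vanishes on each summand $Y_\lambda$. By \eqref{eq:free}, every $\theta_c$ vanishes on every $U^{\otimes\lambda}$, so $\theta_c=0$ by Lemma \ref{lem:tilting}.
\end{proof}

\begin{remark}
In characteristic zero, the enveloping algebra of $\sltwo$ surjects onto every finite product of the algebras $\End(\Sym^aU)$. So on any finite set of links, a natural operation agrees with an element of the enveloping algebra of $\g_m$. In characteristic two, the odd and even theories coincide, and Theorem \ref{thm:classification} also determines the natural operations on the annular Khovanov homology of \cite{APS} with these coefficients.
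\end{remark}

\begin{remark}\label{rem:scope}
Theorem \ref{thm:classification} becomes false if naturality is required only for oriented link cobordisms. The maps they induce preserve $i$, so they commute with the projection onto homological degree zero. This projection is not natural in our sense. Indeed, reversing the orientation of one component of a Hopf link changes its complex only by a shift, and the identity becomes a chain map of cobordism type of homological degree $\pm2$.
\end{remark}

\end{document}
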